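\documentclass[twocolumn,pra,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}{\par\noindent\textit{Proof.}\ }{\hfill$\square$\par\medskip}

\newcommand{\B}{\mathbf{B}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\ax}{\mathbf{a}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\sg}{\bm{\sigma}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hull}{\mathcal{C}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Classification of the generalized semi-classical Rabi systems solvable by quadratures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The dynamics of a spin-1/2 is studied in an arbitrary exponential-polynomial magnetic field. This class includes multi-tone, chirped, damped, Gaussian and polynomially swept drives.
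A necessary and sufficient condition is found for the evolution operator, or just the transition probability $P_+^-(t)$, to be expressible by quadratures.
The condition is a finite linear system whose size does not depend on the field amplitudes.
When the longitudinal field does not oscillate, we prove that generalized resonance and proportional detuning, known to be sufficient, are the only solvable cases.
All solvable periodic fields with $m$ harmonics are listed with their evolution operators. They form $2m+1$ families with $2m+3$ parameters each, and at most $m$ rotating frames solve them.
For two incommensurate frequencies we construct solvable fields that no finite sequence of such frames can solve.
The structure theorem is finally extended to any number of coupled guided modes.
\end{abstract}

\maketitle

\section{Introduction}

A spin-1/2 in a classical time-dependent field is the basic model of magnetic resonance and of qubit control, yet its evolution is rarely known in closed form.
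The standard exception is the precessing field of Rabi, which becomes static in a rotating frame \cite{Rabi}.
Grimaudo, de Castro, Nakazato and Messina \cite{GCNM} let all the parameters of that field depend on time.
They solved the resulting Generalized Rabi Systems (GRSs) at zero detuning (generalized resonance), for detuning proportional to the transverse amplitude, and for two further detuning profiles.
All their solutions are given by quadratures, that is, by finitely many algebraic operations, exponentials and integrals.

Many other solvable fields have been produced by inverse methods, where one chooses an auxiliary function and computes the field from it \cite{GDG,BDS,MN,EC,HWX,HRM}, and by sufficient integrability conditions \cite{CL}.
These methods do not tell whether a \emph{prescribed} field is solvable, nor whether a list of solvable fields is complete.
Prescribed fields have instead been treated with Heun functions \cite{SSH,FV} or convergent infinite series \cite{WNG}.
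The recent no-go theorems of Ref.~\cite{BBGY} concern the termination of one scheme, the Fer expansion.

Statements independent of the method require differential Galois theory \cite{vdPS}.
This theory provides algorithms that examine one equation at a time \cite{Kovacic,Singer}, and it has been applied to rotation equations \cite{FMP,ABSW}.
Yagasaki used it to relate the solvability of Zakharov-Shabat systems with decaying meromorphic potentials to the absence of reflection \cite{Yagasaki}.
To our knowledge, no classification has been given for drives with arbitrarily many tones and envelopes.

In this paper we give one for all fields whose components are finite sums of terms $p(t)e^{q(t)}$, with $p$ and $q$ complex polynomials.
The sufficient conditions of Ref.~\cite{GCNM} are thereby replaced by a necessary and sufficient one.
We determine a wide setting in which those conditions are already exhaustive, and we describe the solvable fields lying beyond it.

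Section~\ref{sec:general} defines solvability and gives a criterion valid for any analytic field.
The main theorem is proved in Sec.~\ref{sec:main}.
Section~\ref{sec:classes} turns it into explicit lists and presents a new solvable family.
Guided waves are treated in Sec.~\ref{sec:waves}, and conclusions follow.

\section{Resolution of su(2) dynamical problems by quadratures}\label{sec:general}

We set $\hbar=1$ and write
\begin{equation}\label{H}
H(t)=\begin{pmatrix}\Omega&\omega\\ \omega^*&-\Omega\end{pmatrix}=\frac12\,\B(t)\cdot\sg ,
\end{equation}
so that $B_z=2\Omega$ and $B_x+iB_y=2\omega^*$.
If $\omega=we^{i\phi}$ with $w$ and $\phi$ real, the detuning is $\Delta=\Omega+\dot\phi/2$. We allow $w$ to change sign.

Let $i\dot U=HU$ and $U(0)=1$.
The rotation $R(t)$ defined by $U(\n_0\cdot\sg)U^\dagger=(R\n_0)\cdot\sg$ is the fundamental matrix of the Bloch equation
\begin{equation}\label{Bloch}
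\dot\n=\B\times\n .
\end{equation}
The transition probability is $P_+^-=|\langle-|U|+\rangle|^2=(1-R_{zz})/2$.
Solutions of Eq.~\eqref{Bloch} have constant scalar products, and their conjugates and vector products are again solutions.
The dot product is bilinear throughout, and a vector $\mathbf{c}$ with $\mathbf{c}\cdot\mathbf{c}=0$ is called null.

Let $K$ be a field of functions meromorphic near $t=0$ that contains $\mathbb{C}$ and the components of $\B$, which are assumed analytic.
We require $K$ to be closed under differentiation and under the conjugation $f^*(t)=\overline{f(\bar t)}$.
A function is \emph{Liouvillian} over $K$ if it lies in a field obtained from $K$ by adjoining, finitely many times, an algebraic function, a primitive, or the exponential of a primitive.
We call $\B$ \emph{solvable} if the entries of $U$ are Liouvillian.

We use three standard facts \cite[Ch.~1]{vdPS}.
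Let $Y$ be a fundamental matrix of a linear differential system over $K$, and let $G$ be the group of automorphisms of $K(Y)$ that fix $K$ and commute with $d/dt$.
\begin{itemize}
\item[(F1)] $G$ acts as $Y\mapsto Y\gamma$, and the constant matrices $\gamma$ form an algebraic group. The elements fixed by $G$ are those of $K$. The elements fixed by its identity component $G^\circ$ are those algebraic over $K$.
\item[(F2)] $Y$ is Liouvillian if and only if $G^\circ$ is a solvable group.
\item[(F3)] A scalar linear equation over $K$ with a nonzero Liouvillian solution has a solution $y\ne0$ with $\dot y/y$ algebraic over $K$.
\end{itemize}
We also use the Lie-Kolchin theorem: a connected solvable algebraic group of complex matrices has a common eigenvector.
The following criterion combines these classical tools with the reality of $\B$.

\begin{proposition}\label{prop}
The following are equivalent:
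(a) $P_+^-$ is Liouvillian over $K$;
(b) $\B$ is solvable;
(c) Eq.~\eqref{Bloch} has a real unit solution algebraic over $K$.
\end{proposition}

\begin{pf}
Clearly (b) implies (a).
Assume (a) and take $Y=R$, so that $G\subseteq SO(3,\mathbb{C})$.
Suppose that equality holds.
The entries of the third row of $R$ then span an irreducible three-dimensional representation of $G$.
Being $G$-stable, this span is the solution space of a scalar equation over $K$, given by a quotient of Wronskians.
It contains the Liouvillian function $R_{zz}\neq0$.
By (F3) and the connectedness of $G$, it contains $y\neq0$ with $\dot y/y\in K$.
Then $G$ preserves the line $\mathbb{C}y$, which contradicts irreducibility.

Hence $\dim G\le2$, so $G^\circ$ is solvable and has a common eigenvector $\mathbf{c}$.
Since $R^*=R$, composing an automorphism with conjugation on both sides replaces $\gamma$ by $\bar\gamma$.
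Thus $\bar{\mathbf{c}}$ is a common eigenvector too.
Either $\mathbf{c}$ is proportional to a real vector, or $i\mathbf{c}\times\bar{\mathbf{c}}$ is a nonzero real common eigenvector.
In both cases we obtain a real unit common eigenvector $\n_0$.
Its eigenvalues are $\pm1$ by orthogonality, hence $1$ by connectedness.
By (F1), $R\n_0$ is algebraic, which is (c).

Assume (c), call the solution $\n$, and put $\n_0=\n(0)$. The $SU(2)$ matrix
\[
W=\frac{1+(\n\cdot\sg)(\n_0\cdot\sg)}{\sqrt{2+2\,\n\cdot\n_0}}
\]
is algebraic and satisfies $W(\n_0\cdot\sg)W^\dagger=\n\cdot\sg$.
So $W^\dagger U$ commutes with $\n_0\cdot\sg$.
It is therefore the exponential of a primitive of the algebraic matrix $-iW^\dagger HW-W^\dagger\dot W$, and (b) follows.
\end{pf}

In particular, asking only for $P_+^-(t)$ does not enlarge the class of fields solvable by quadratures.

As a first application, let $\Delta=\beta(\tau)w$, where $\tau=\int_0^tw\,dt'$ and $\beta$ is an algebraic function.
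In the frame following $\phi$, and with $\tau$ as time, the field is $2(1,0,\beta)$.
With $u=n_z$ and primes denoting $d/d\tau$, Eq.~\eqref{Bloch} gives $n_y=u'/2$ and $4\beta n_x=u''+4u$.
If $\beta\not\equiv0$, a unit solution cannot have $n_x\equiv0$, so
\begin{equation}\label{beta}
\beta=\pm\frac{u''+4u}{2\sqrt{4-4u^2-u'^2}} .
\end{equation}
Conversely, Eq.~\eqref{beta} makes $(\pm\sqrt{1-u^2-u'^2/4},\,u'/2,\,u)$ a solution.
Equation~\eqref{beta} is the formula of Barnes and Das Sarma \cite{BDS}.
Proposition~\ref{prop} adds that an algebraic $\beta$ is solvable \emph{exactly when} it comes from a real algebraic $u$.
The two profiles of Ref.~\cite{GCNM} correspond to $u=(1+4\tau^2)^{-1/2}$ and $u=(1-\tau^2)/(1+\tau^2)$.

\section{Necessary and sufficient solvability condition}\label{sec:main}

A \emph{phase} is a real polynomial vanishing at $t=0$.
The functions
\begin{equation}\label{basis}
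t^ke^{\rho(t)}e^{i\theta(t)},\qquad k=0,1,2,\dots,
\end{equation}
with $\rho$ and $\theta$ phases, are well known to be linearly independent.
Their complex span is the ring $\E$ of exponential polynomials.
Combinations with $\theta=0$ are called \emph{envelopes}.
Combinations with $k=0$ and $\rho=0$ form the ring $\T$ of finite sums of tones, possibly chirped, with constant amplitudes.
From now on $\B$ is real with components in $\E$, and $K$ is the field of fractions of $\E$.

Every scalar, vector or matrix $F$ over $\E$ has a unique expansion $F=\sum_\theta F_\theta(t)e^{i\theta}$ with envelope coefficients.
The finite set of phases that occur is $\spec F$. For real $F$ it is symmetric under $\theta\to-\theta$.

Let $\Lambda\cong\mathbb{Z}^r$ be the additive group generated by $\spec\B$, and let $\Lambda_{\mathbb{Q}}\cong\mathbb{Q}^r$ be its rational span.
Let $\Hull\subset\mathbb{R}^r$ be the convex hull of $\spec\B\cup\{0\}$ in these coordinates.
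Incommensurate frequencies thus count as independent directions.

\begin{theorem}\label{main}
The following are equivalent.
\begin{itemize}
\item[(i)] $\B$ is solvable or, equivalently, $P_+^-$ is Liouvillian.
\item[(ii)] There are an $SU(2)$ matrix $W(t)$ over $\T$ and a real $g\in\E$ such that
\begin{equation}\label{U}
U(t)=W(t)\exp\Bigl[-\frac i2\sigma_z\int_0^tg\,dt'\Bigr]W^\dagger(0).
\end{equation}
\item[(iii)] Equation~\eqref{Bloch} has a nonzero solution
\begin{equation}\label{ansatz}
\sum_{\theta\in\frac12\Lambda\cap3\Hull}\mathbf{c}_\theta\,e^{i\theta(t)}
\end{equation}
with constant vectors $\mathbf{c}_\theta$.
\end{itemize}
\end{theorem}

Inserting the sum \eqref{ansatz} in Eq.~\eqref{Bloch} and comparing the coefficients of the functions \eqref{basis} gives finitely many homogeneous linear equations.
The set of unknowns depends only on $\spec\B$.
Solvability is thus decided by the rank of one explicit matrix.

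\subsection{Form of the evolution operator}

The first lemma is in the spirit of Ritt's work on algebraic combinations of exponentials \cite{Ritt}.

\begin{lemma}\label{alg}
Let $M$ be a square matrix over $\E$. A solution of $\dot y=My$ that is algebraic over $K$ has its entries in $\E$.
\end{lemma}

\begin{pf}
Choose complex polynomials $q_1,\dots,q_s$, vanishing at $0$ and linearly independent over $\mathbb{Q}$, such that the ring
\[
A=\mathbb{C}[t,z_1^{\pm1},\dots,z_s^{\pm1}],\qquad z_j=e^{q_j},
\]
contains the entries of $M$ and the coefficients of algebraic equations for the entries of $y$.
We identify $A$ with the Laurent polynomial functions on $X=\mathbb{C}\times(\mathbb{C}\setminus\{0\})^s$.

A nonzero ideal of $A$ closed under $d/dt$ is all of $A$.
Indeed, take a nonzero element with the fewest monomials in $z$, and divide it by one of them.
Repeated differentiation removes the term free of $z$ and no other term.
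By minimality the element is a polynomial in $t$, and a suitable derivative of it is a nonzero constant.

This has two consequences for a solution $f\neq0$ of any linear system over $A$.
First, if the entries of $f$ are fractions of elements of $A$, they belong to $A$. This is because the elements $p\in A$ for which $pf$ has entries in $A$ form a nonzero ideal closed under $d/dt$.
Second, the entries then have no common zero on $X$, because they too generate such an ideal.

Let $y_1,\dots,y_k$ be the distinct algebraic conjugates of the vector $y$ over the field of fractions of $A$. They all solve $\dot y=My$.
With auxiliary variables $\lambda$ and $\xi$, put
\[
F=\prod_j(\lambda-\xi\cdot y_j),\qquad D=\prod_{i\ne j}\xi\cdot(y_i-y_j).
\]
By symmetry, the coefficients of $F$ and $D$ are fractions of elements of $A$.
Both polynomials satisfy $\dot f=(M^T\xi)\cdot\nabla_\xi f$, which is a linear system for their coefficients.
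Hence these coefficients lie in $A$, and at no point of $X$ does $D$ vanish identically in $\xi$.

Since $F$ is monic, the entries of the $y_j$ are integral over $A$, and evaluation at any $x\in X$ extends to them.
So at each $x$ the polynomial $F$ is a product of $k$ distinct factors $\lambda-\xi\cdot y_j(x)$.
By the implicit function theorem, applied where $D\neq0$, the vectors $y_j(x)$ are locally holomorphic in $x$.
They are therefore single-valued on the universal cover of $X$, and a loop around $z_l=0$ permutes them.
Consequently they are single-valued holomorphic functions of $t$ and of $\zeta_l=z_l^{1/k!}\ne0$.

Their entries are roots of monic polynomials over $A$, so they grow at most polynomially in $|t|$ and $|\zeta_l|^{\pm1}$.
By the Cauchy estimates they are polynomials in $t$ and $\zeta_l^{\pm1}$.
Setting $\zeta_l=e^{q_l/k!}$ splits $F$ into linear factors over $\E$, and $\lambda-\xi\cdot y$ is one of them.
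\end{pf}

\begin{lemma}\label{proj}
A Hermitian rank-one projector $\Pi(t)$ over $\E$, of any size, equals $\psi\psi^\dagger$ for a unit vector $\psi$ over $\T$. One may take $\spec\psi$ in the group generated by $\spec\Pi$.
\end{lemma}

\begin{pf}
Write $\Pi=\sum t^ke^\rho\,\Pi_{k,\rho}$ with nonzero Hermitian matrices $\Pi_{k,\rho}$ over $\T$.
Order the pairs $(k,\rho)$ lexicographically by $k$ and the coefficients of $\rho$.
In $\Tr\Pi^2=1$ the largest pair contributes $t^{2k}e^{2\rho}\Tr\Pi_{k,\rho}^2\ne0$, which no other term can cancel.
So the largest pair is $(0,0)$. The same holds for the smallest, and $\Pi$ is a matrix over $\T$.

The elements of $\T$ with spectrum in the group generated by $\spec\Pi$ form a ring of Laurent polynomials.
This ring has unique factorization, and its invertible elements are the single tones.
Divide a nonzero column of $\Pi$ by the greatest common divisor of its entries, and call the result $\psi$.
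Then $\Pi=\psi\chi^\dagger$ with $\chi$ over the same ring and $\chi^\dagger\psi=1$.
Applying $\Pi=\Pi^\dagger$ to $\chi$ gives $(\chi^\dagger\chi)\psi=\chi$, whence $(\chi^\dagger\chi)(\psi^\dagger\psi)=1$.
Thus $\psi^\dagger\psi$ is a real single tone, that is, a constant, and we rescale it to $1$.
\end{pf}

Condition (ii) of Theorem~\ref{main} obviously implies (i).
So does (iii), by Proposition~\ref{prop} applied to the normalized real or imaginary part of the sum \eqref{ansatz}.

Now assume (i).
Proposition~\ref{prop} and Lemma~\ref{alg} give a real unit solution $\n$ over $\E$.
Lemma~\ref{proj} gives $(1+\n\cdot\sg)/2=\psi\psi^\dagger$ with $\psi$ over $\T$.
Let $W$ have the columns $\psi$ and $(-\psi_2^*,\psi_1^*)^T$.
Then $W\sigma_zW^\dagger=\n\cdot\sg$, so $W^\dagger UW(0)$ is diagonal.
Its Hamiltonian $W^\dagger HW-iW^\dagger\dot W$ equals $g\sigma_z/2$ with $g\in\E$ real.
This proves (ii), which is equivalent to
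\begin{equation}\label{HW}
H=i\dot WW^\dagger+\frac g2\,W\sigma_zW^\dagger .
\end{equation}
The operator $\n\cdot\sg$ is a Lewis-Riesenfeld invariant \cite{LR}.
Below, \emph{invariant} means a real unit solution of Eq.~\eqref{Bloch} over $\T$.

\subsection{Bound on the spectrum}

It remains to deduce (iii) from the existence of an invariant.
Call a linear form $\ell$ on $\mathbb{R}^r$ \emph{generic} if it is injective on $\Lambda_{\mathbb{Q}}$. Such forms are dense.
Define $\deg F=\max\ell(\spec F)$, and call the coefficient at which the maximum is attained the top coefficient.
Put $h(\ell)=\max_{\Hull}\ell$, so that $\deg H\le h(\ell)$.

\emph{Step 1: some invariant has its spectrum in $\frac12\Lambda$.}
Split an invariant into parts according to the classes of its phases modulo $\Lambda$. Each part solves Eq.~\eqref{Bloch}.
Let $\mathbf{p}$ be a nonzero part.
If $\mathbf{p}\times\mathbf{p}^*\ne0$, then $i\mathbf{p}\times\mathbf{p}^*$ is a real solution with spectrum in $\Lambda$.
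Otherwise $\mathbf{p}$ is a constant multiple of a real solution. Its class then equals the opposite class and lies in $\frac12\Lambda$.

Call the resulting invariant $\n$.
If $\spec\n\subset2\Hull$, then (iii) holds, so we assume the contrary.

\emph{Step 2: a large degree forces $g=0$.}
Fix a generic $\ell$, and let $W$ satisfy Eq.~\eqref{HW} with $\spec W\subset\Lambda_{\mathbb{Q}}$.
Call $W$ \emph{centred} if the highest and lowest phases of its first column are opposite, say $\pm\eta$.
Equivalently, its two columns have the same degree.
A matrix that is not centred becomes so under $W\to We^{i\mu\sigma_z}$ for a suitable nonzero $\mu\in\Lambda_{\mathbb{Q}}$.
This preserves $W\sigma_zW^\dagger$ and changes $g$ to $g+2\dot\mu$.
We claim that
\begin{equation}\label{claim}
W\text{ centred and }g\ne0\ \Longrightarrow\ \deg(W\sigma_zW^\dagger)\le h(\ell).
\end{equation}

The degree of $W\sigma_zW^\dagger=2\psi\psi^\dagger-1$ is $d=2\ell(\eta)$, and we may suppose $d>0$.
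Then $\det W=1$ gives $\det W_\eta=0$.
Since $W^\dagger$ is the adjugate of $W$, the coefficient of $e^{2i\eta}$ in $\dot WW^\dagger$ is $i\dot\eta\det W_\eta=0$.
The first term of Eq.~\eqref{HW} therefore has degree less than $d$.
The second has degree at least $d$, because a nonzero real $g$ has $\deg g\ge0$.
Hence $d\le\deg H\le h(\ell)$, as claimed.

\emph{Step 3: for each generic $\ell$ there is an invariant of low degree.}
By assumption, some generic form has $\deg\n>h$.
Take the matrix $W$ built from $\n$ and centre it for that form.
Then Eq.~\eqref{claim} forces $g=0$.
So $U=WW^\dagger(0)$ is itself a nonconstant matrix over $\T$, with symmetric spectrum contained in $\Lambda_{\mathbb{Q}}$.

Now let $\ell$ be any generic form.
Since $\deg U>0$ and $\det U=1$, the top coefficient of $U$ is singular.
Choose a constant $S\in SU(2)$ whose second column lies in its kernel.
The matrix $US$ satisfies Eq.~\eqref{HW} with $g=0$ and is not centred.
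Centring it makes $g\neq0$.
By Eq.~\eqref{claim}, its invariant $\n^\ell$ has $\deg\n^\ell\le h(\ell)$.

\emph{Step 4: one invariant serves a whole cone of forms.}
The matrix $R$ is now over $\T$, and $\spec\n\subset\spec R$.
So the convex hull of $\spec R$ has a vertex $v\notin2\Hull$.
The coefficient of $e^{2iv}$ in $RR^T=1$ gives $R_vR_v^T=0$.
A nonzero row of $R_v$ is therefore null, and its real and imaginary parts are linearly independent.
It follows that the real solutions $R\n_0$ lacking the phase $v$ form a space of dimension at most one.

Consider the nonempty open cone $\Gamma=\{\ell:\ell(v)>h(\ell)\}$.
For generic $\ell\in\Gamma$ the invariant $\n^\ell$ lacks the phase $v$.
All these invariants thus coincide, up to sign, with a single one, $\tilde\n$. By continuity,
\begin{equation}\label{cone}
\ell(\eta)\le h(\ell)\quad\text{for all }\ell\in\Gamma,\ \eta\in\spec\tilde\n .
\end{equation}
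Each part of $\tilde\n$ modulo $\Lambda$ lacks both $v$ and $-v$, so its real and imaginary parts are multiples of $\tilde\n$.
Hence there is only one part, and $\spec\tilde\n\subset\frac12\Lambda$.

\emph{Step 5: conclusion.}
Let $\|\cdot\|$ be the norm with unit ball $\Hull$. Its dual norm is $h$.
Given $\eta\in\spec\tilde\n$, choose forms with $h(\ell_1)=h(\ell_2)=1$, $\ell_1(v)=\|v\|>2$ and $\ell_2(\eta)=\|\eta\|$.
Reversing the signs of both $\eta$ and $\ell_2$ if necessary, we may assume $\ell_2(v)\ge0$.
Then $\ell_1$ and $\ell_1+\ell_2$ belong to $\Gamma$, and Eq.~\eqref{cone} gives
\[
\|\eta\|=(\ell_1+\ell_2)(\eta)+\ell_1(-\eta)\le2+1=3 .
\]
So $\tilde\n$ has the form \eqref{ansatz}, and Theorem~\ref{main} is proved.

\subsection{A polarization rule}

We say that $\B$ has \emph{fixed direction} if $\B=g(t)\e$ with $\e$ a constant unit vector. Such a field is trivially solvable.

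\begin{corollary}\label{pol}
Let $\B$ be solvable and not of fixed direction.
Then $\Hull\ne\{0\}$, and at each vertex $v$ of $\Hull$ the coefficient $\B_v(t)$ is an envelope times a constant null vector.
In other words, every extreme tone is circularly polarized.
\end{corollary}

\begin{pf}
Take an invariant $\n$ with spectrum in $\frac12\Lambda$.
It is not constant, since otherwise $\B\times\n=0$. Hence $\Lambda\ne\{0\}$.
Choose a generic $\ell$ that is maximal on $\Hull$ at $v$, and let $\eta\ne0$ be the top phase of $\n$.
The coefficient of $e^{2i\eta}$ in $\n\cdot\n=1$ gives $\n_\eta\cdot\n_\eta=0$.
The coefficient of $e^{i(v+\eta)}$ in Eq.~\eqref{Bloch} gives $\B_v\times\n_\eta=0$.
\end{pf}

\section{Classes of solvable Generalized Rabi models}\label{sec:classes}

A \emph{rotating frame} is a matrix $V_\ax(\theta)=e^{-i\theta\,\ax\cdot\sg/2}$, where $\ax$ is a constant unit vector and $\theta$ is a phase.
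Complete $\ax$ to a right-handed orthonormal triple $(\e_1,\e_2,\ax)$ and put
\[
Z=(\e_1+i\e_2)\cdot\B,\qquad B_\parallel=\ax\cdot\B ,
\]
so that $\B\cdot\B=ZZ^*+B_\parallel^2$.
The substitution $U=V_\ax(\theta)U'$ leads to a field $\B'$ with
\begin{equation}\label{frame}
Z'=Ze^{-i\theta},\qquad B'_\parallel=B_\parallel-\dot\theta .
\end{equation}
This operation preserves both the class $\E$ and solvability.

\subsection{GRSs with a non-oscillating component}

\begin{theorem}\label{one}
Suppose that $\ax\cdot\B$ is an envelope for some constant unit vector $\ax$.
Then $\B$ is solvable if and only if it has fixed direction in a single frame rotating about $\ax$.
\end{theorem}

\begin{pf}
Sufficiency is clear. Let $\B$ be solvable, and assume $Z\ne0$, the case $Z=0$ being trivial.
Let $\theta_+$ and $\theta_-$ be the highest and lowest phases of $Z$ for a generic $\ell$.
Pass to the frame with angle $(\theta_++\theta_-)/2$.
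If $\theta_+=\theta_-$, then $\spec\B'=\{0\}$.
Otherwise $v=(\theta_+-\theta_-)/2$ is a vertex for $\B'$, and
\[
\B'_v\cdot\B'_v=Z_{\theta_+}(Z_{\theta_-})^*\ne0 .
\]
In both cases Corollary~\ref{pol} shows that $\B'$ has fixed direction.
\end{pf}

\subsubsection{CASE 1: prescribed laboratory field}

Let $\Omega$ be an envelope, for instance a constant or a polynomial sweep, and let $\omega$ be any nonzero element of $\E$.
Taking $\ax$ along $z$, we find that the system is solvable if and only if
\begin{equation}\label{res}
\omega=w(t)e^{i\phi(t)},\qquad \Omega+\frac{\dot\phi}{2}=\beta_0\,w(t),
\end{equation}
for a real $w\in\E$, a real polynomial $\phi$ and a real constant $\beta_0$.
These are the generalized resonance ($\beta_0=0$) and the proportional detuning of Ref.~\cite{GCNM}, now shown to be necessary.

For example, $P_+^-(t)$ is not Liouvillian, whatever the nonzero amplitude, for:
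\begin{itemize}
\item the linearly polarized drive $\omega=\omega_0\cos\nu t$, with constants $\nu\neq0$ and $\Omega\ne0$;
\item a Gaussian or exponentially decaying pulse with polynomial $\Omega$ and $\phi$, unless $\Delta\equiv0$;
\item a constant $\omega$ with a nonconstant polynomial $\Omega$.
\end{itemize}
Similarly, let $\Omega$ be constant and $\omega=A_1e^{i\nu_1t}+A_2e^{i\nu_2t}$, with $A_1A_2\ne0$ and $\nu_1\ne\nu_2$.
The relation $\omega=e^{2i\phi}\omega^*$ requires $|A_1|=|A_2|$ and $2\dot\phi=\nu_1+\nu_2$.
Since $w$ is not constant, $\beta_0$ must vanish.
This drive is thus solvable exactly when $|A_1|=|A_2|$ and $\nu_1+\nu_2=-4\Omega$.

\subsubsection{CASE 2: prescribed detuning and amplitude}

Let $\Delta$ and $w$ be any real elements of $\E$, oscillating or not, and let $\phi$ be any differentiable function.
The probability $P_+^-$ is that of the Hamiltonian $\Delta\sigma_z+w\sigma_x$.
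We take $\ax$ along $y$, so that $B_\parallel=0$ and $Z=2(\Delta+iw)$.
By Theorem~\ref{one} and Eq.~\eqref{frame}, $P_+^-$ is Liouvillian if and only if $\Delta$ and $w$ are linearly dependent, or
\begin{equation}
\Delta+iw=C\,\dot\theta\,e^{i\theta}
\end{equation}
for a complex constant $C$ and a phase $\theta$.
The second alternative is a Rabi field precessing about $y$, with $\theta$ as time.

Taking $w=1$ and $\tau$ as time, we see that a profile $\beta(\tau)\in\E$ is solvable only if it is constant.
So the nonconstant profiles of Ref.~\cite{GCNM} have no polynomial, trigonometric-polynomial or Gaussian counterpart.

\subsection{GRSs with one fundamental frequency}

We now let all three components oscillate:
\begin{equation}\label{periodic}
\B=\sum_{k=-m}^m\B_k(t)\,e^{ik\theta},
\end{equation}
with envelopes $\B_k$ and a phase $\theta\neq0$.
Nested rotating frames are a familiar tool in qubit control \cite{Cai}. Here they account for every solvable case.

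\begin{theorem}\label{chain}
The field \eqref{periodic} is solvable if and only if it acquires fixed direction, $g(t)\e$, after $d\le m$ successive rotating frames.
All the angles equal $\theta$, except that the last may equal $\theta/2$. In that case
\begin{equation}\label{Uchain}
U=V_{\ax_1}(\theta_1)\cdots V_{\ax_d}(\theta_d)\exp\Bigl[-\frac i2\,\e\cdot\sg\int_0^tg\,dt'\Bigr].
\end{equation}
\end{theorem}

\begin{pf}
Sufficiency and Eq.~\eqref{Uchain} are immediate. We prove necessity by induction on $m$.
If $\B$ has fixed direction, take $d=0$.
Otherwise we may assume $\B_m\ne0$, and Corollary~\ref{pol} gives $m\ge1$ and $\B_m=s(t)(\e_1-i\e_2)$ with $\e_1,\e_2$ real, constant and orthonormal.
Take $\ax=\e_1\times\e_2$.
Then $Z_m=2s\neq0$, $Z_{-m}=0$, and $B_\parallel$ has no harmonic above $m-1$.

If $Z_{1-m}=0$, the frame $V_\ax(\theta)$ leaves a solvable field with no harmonic above $m-1$, and induction applies.
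If $Z_{1-m}\ne0$, use the frame $V_\ax(\theta/2)$.
The top phase becomes $v=(m-\frac12)\theta$, and $\B'_v\cdot\B'_v=Z_m(Z_{1-m})^*\ne0$.
By Corollary~\ref{pol}, $\B'$ has fixed direction.
\end{pf}

Each axis is read off the highest harmonic, so the proof either produces $U$ or shows in at most $m$ steps that the field is not solvable.
The procedure resembles Haah's factorization of periodic unitary matrices \cite{Haah}, but it acts on the field, with no prior knowledge of $U$.

For $\theta=\nu t$ and constant $\B_k$, the proof gives the complete list.
One starts from $g(t)\e$ and undoes $d$ frames with arbitrary axes, in one of two ways.
\begin{itemize}
\item[(A)] Here $0\le d\le m$ and all angles equal $\nu t$. The vector $\e$ is arbitrary, and $g$ is a real trigonometric polynomial in $\nu t$ of degree at most $m-d$.
\item[(B)] Here $1\le d\le m$ and $\theta_d=\nu t/2$. The vector $\e$ is orthogonal to $\ax_d$, and $g$ is real with frequencies among $\pm\nu/2,\pm3\nu/2,\dots,\pm(m-d+\frac12)\nu$.
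\end{itemize}
The restrictions in (B) hold because, in the last frame, $Z'\neq0$ has only half-integer harmonics while $B'_\parallel$ has only integer ones.
Conversely, Eq.~\eqref{frame} shows that every listed field has the form \eqref{periodic}.

Type (A) has $2d+2+[2(m-d)+1]$ real parameters and type (B) has $2d+1+2(m-d+1)$. Both numbers equal $2m+3$.
Within the $(6m+3)$-dimensional space of such fields, the solvable ones therefore form $2m+1$ families with $2m+3$ parameters each.

\subsection{GRSs beyond rotating frames}

With two incommensurate frequencies, rotating frames no longer suffice.
Let $x=\nu_1t$ and $y=\nu_2t$ with $\nu_1/\nu_2$ irrational, and put $c_1=\cos x$, $c_2=\cos y$. Define
\begin{subequations}\label{ab}
\begin{align}
a_0&=\tfrac12\bigl[c_1+c_2-e^{i\pi/6}(1-c_1c_2)\bigr],\\
b_0&=\tfrac1{2\sqrt2}\bigl[(\sqrt3+c_2)\sin x+i(\sqrt3+c_1)\sin y\bigr].
\end{align}
\end{subequations}
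Expanding the squares gives $4|a_0|^2=J$ and $4|b_0|^2=4-J$, where
\[
J=(1+c_1^2)(1+c_2^2)-\sqrt3\,(c_1+c_2)(1-c_1c_2).
\]
So $(a_0,b_0)$ is the first row of an $SU(2)$ matrix $W$ over $\T$, with $W(0)=1$.

The ansatz with $a_0$ even and $b_0$ odd is borrowed from N\'emeth \textit{et al.} \cite{Nemeth}, who found a unitary polynomial that does not factorize in bivariate quantum signal processing.
The argument below must also exclude frames with arbitrary frequencies and chirps, and an arbitrary final field of fixed direction.

\begin{theorem}\label{exotic}
For this $W$ and any real $g\in\E$, the Hamiltonian \eqref{HW} is solvable, with $U$ given by Eq.~\eqref{U} and
\begin{equation}\label{Pex}
P_+^-=\tfrac18\bigl[(\sqrt3+c_2)^2\sin^2x+(\sqrt3+c_1)^2\sin^2y\bigr].
\end{equation}
No finite sequence of rotating frames gives its field a fixed direction.
\end{theorem}

\begin{pf}
Only the last claim needs proof.
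Suppose that a product $V$ of frames leads to the direction $\e$, and put $\Phi=\int_0^tg\,dt'$.
Then $V(\e\cdot\sg)V^\dagger=U(\e\cdot\sg)U^\dagger$, so
\[
W^\dagger V(\e\cdot\sg)V^\dagger W=e^{-i\Phi\sigma_z/2}(\e\cdot\sg)e^{i\Phi\sigma_z/2}
\]
is a matrix over $\T$.
Either $\e$ lies along $z$, or $e^{i\Phi}\in\T$.
An element of $\T$ of modulus one is invertible, hence a single tone, so in the second case $\Phi$ is a phase.
In both cases the right side equals $V_0(\e\cdot\sg)V_0^\dagger$ for a frame $V_0$ rotating about $z$.
The matrix $V^\dagger WV_0$ commutes with $\e\cdot\sg$ and has eigenvalues of modulus one in $\T$.
It is therefore a frame rotating about $\e$.

Hence $W$ is itself a product of frames. Take a shortest one,
\[
W=\prod_{j=1}^k\bigl(e^{-i\theta_j}\Pi_j^++e^{i\theta_j}\Pi_j^-\bigr),\quad \Pi_j^\pm=\frac{1\pm\ax_j\cdot\sg}2 .
\]
Then $\theta_j\ne0$ and consecutive axes are not collinear, so no product $\Pi_1^\pm\cdots\Pi_k^\pm$ vanishes.
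We compute degrees on the lattice generated by $x$, $y$ and the $\theta_j$.
Comparison with Eqs.~\eqref{ab} gives
\[
\sum_j|\ell(\theta_j)|=|\ell(x)|+|\ell(y)|
\]
for generic $\ell$, and hence for all $\ell$.
The two sides must fail to be differentiable on the same hyperplanes.
So each $\theta_j$ is a rational multiple of $x$ or of $y$, and in each group the moduli of the multipliers add up to $1$.
By the linear independence of the tones, the factorization then holds with $x$ and $y$ as independent variables.

Suppose that the rightmost factor depends on $x$.
The coefficient of $e^{ix}$ in $W$ then ends on the right with a constant rank-one projector.
Its first row must be a multiple of one fixed row for all $y$.
But at $y=\pm\pi/2$ that row equals
\[
\tfrac14\bigl(1,\ i(\pm1-\sqrt3)/\sqrt2\bigr),
\]
and these two rows are not proportional.
If the rightmost factor depends on $y$, we use the coefficient of $e^{iy}$.
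Its first row at $x=\pm\pi/2$ is $\frac14(1,(\sqrt3\pm1)/\sqrt2)$, which gives the same contradiction.
\end{pf}

For constant $g$, this field contains only the frequencies $j\nu_1+k\nu_2$ with $|j|,|k|\le2$.
Its transition probability \eqref{Pex} is quasiperiodic and does not depend on $g$.

\section{An application to guided waves}\label{sec:waves}

Two co-propagating modes with mismatch $\delta$ and coupling $k(z)$ obey a Schr\"odinger equation in the coordinate $z$, with $\Omega=-\delta/2$ and $\omega=ik(z)$ \cite{Yariv,GCNM}.
Equation~\eqref{res} thus settles the problem for every nonzero $k\in\E$.
The transferred power is Liouvillian if and only if $k=we^{i\phi}$, with $w$ real, $\phi$ a real polynomial, and $d\phi/dz-\delta$ a constant multiple of $w$.

The form \eqref{U} persists for any number of modes.

\begin{theorem}\label{modes}
Let $H(z)$ be a Hermitian $N\times N$ matrix over $\E$.
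Its evolution operator is Liouvillian if and only if
\[
U=W(z)\,\mathrm{diag}\bigl(e^{-i\int_0^zg_j\,dz'}\bigr)\,W^\dagger(0),
\]
with $W$ unitary over $\T$ and real $g_1,\dots,g_N\in\E$.
If all entries of $H$ are envelopes, this happens if and only if $[H(z_1),H(z_2)]=0$ for all $z_1,z_2$.
\end{theorem}

\begin{pf}
Both conditions are clearly sufficient.
Let $U$ be Liouvillian and take $Y=U$. By (F2), $G^\circ$ is solvable.
Since $U^*=(U^T)^{-1}$, composing an automorphism with conjugation on both sides replaces $\gamma$ by $(\gamma^\dagger)^{-1}$.
So $G^\circ$ is closed under adjoints, and the orthogonal complement of a common eigenvector is invariant.
Repeated use of the Lie-Kolchin theorem gives an orthonormal basis $f_1,\dots,f_N$ of common eigenvectors.

The projectors $\Pi_j=Uf_jf_j^\dagger U^{-1}$ are fixed by $G^\circ$, hence algebraic, and they solve $i\,d\Pi_j/dz=[H,\Pi_j]$.
By Lemmas~\ref{alg} and \ref{proj}, $\Pi_j=\psi_j\psi_j^\dagger$ with $\psi_j$ over $\T$.
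Let $W$ have the columns $\psi_j$.
Then $W^\dagger UW(0)$ is diagonal, which gives the stated form with
\[
H\psi_j-i\,d\psi_j/dz=g_j\psi_j .
\]
If $H$ consists of envelopes, the left side has degree at most $\deg\psi_j$, for any generic form on the lattice of the phases involved.
The real function $g_j$ is then an envelope.
Comparing tones shows that each nonzero constant coefficient of $\psi_j$ is an eigenvector of every $H(z)$.
These coefficients span $\mathbb{C}^N$, so the matrices $H(z)$ commute.
\end{pf}

For instance, three guides in a chain, coupled by two mutually displaced Gaussian profiles, never have a Liouvillian transfer matrix.

\section{Conclusions}

We have determined which exponential-polynomial fields make a spin-1/2 solvable by quadratures.
They are exactly the fields \eqref{HW}, and a finite linear system decides whether a given field is among them.
Generalized resonance and proportional detuning exhaust the solvable cases when the longitudinal field does not oscillate.
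With one fundamental frequency and $m$ harmonics, at most $m$ rotating frames are needed.
With two incommensurate frequencies there are solvable fields beyond the reach of any number of such frames.

The negative results concern quadratures and the full time dependence.
They do not exclude solutions in non-Liouvillian special functions, or elementary formulas for asymptotic probabilities, both of which occur in the Landau-Zener problem.
Fields outside $\E$, such as hyperbolic-secant pulses, are covered only by Proposition~\ref{prop}, and an equally explicit classification for them is left open.
We also do not know the smallest constant that can replace $3$ in Eq.~\eqref{ansatz}.

\end{document}
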